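\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\Bl}{\operatorname{Bl}}

\title{Semi-simple factors of quantum cohomology \\
and the discrepant transformation conjecture.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The discrepant transformation conjecture predicts that the quantum cohomology
of a projective manifold $X$ is, after analytic continuation, a direct factor of
that of any birational model $Y$ with a larger canonical divisor. We show that
every birational class of dimension at least $4$ contains a counter-example,
in which the quantum cohomology of $Y$ has no factor even of the right rank.
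In the simplest one $X$ is a toric Fano $4$-fold. In the language of atoms, we
prove that the conjecture holds in dimensions at most $3$, and that in
dimension $4$ only the semi-simple factors can be lost.
\end{abstract}

\section*{Introduction}

Genus $0$ Gromov--Witten invariants of a complex projective manifold $X$ define
a family $QH(X)$ of commutative algebra structures on the even cohomology space.
We call $\rk X:=\dim H^{ev}(X,\CC)$ its rank. Each $1$-dimensional direct
factor of these algebras carries a canonical coordinate $u_{\alpha}$. When all
the factors are $1$-dimensional, the Frobenius structure is semi-simple, and it
determines the elliptic invariants by the formula
\[ dG=\sum_{\alpha}\Big(\frac{1}{48}\,d\log\Delta_{\alpha}
+\frac12\,R_{\alpha}\,du_{\alpha}\Big) \]
of A. Givental \cite{Gi} (see \cite{DZ} for the proof in general and \cite{Te}
for higher genus). Mirror theory interprets the $u_{\alpha}$ as critical values
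of a function. One expects that a birational modification which increases the
canonical class creates new critical points and keeps the old ones.

To make this precise, let $X$ and $Y$ be birational projective manifolds with a
common resolution $X\stackrel{p}{\leftarrow}W\stackrel{q}{\rightarrow}Y$. Compute
their canonical divisors from one and the same rational volume form. We write
$X\leq_K Y$ if $q^*K_Y-p^*K_X$ is effective, and $X<_K Y$ if it is also non-zero.
The following extension of Y. Ruan's crepant transformation conjecture is a
part of the picture proposed by H. Iritani (see the introduction to \cite{Ir2}
and Section $3$ of \cite{Ir3}).

\medskip

{\bf Conjecture 0.1.} {\em If $X\leq_K Y$, then $QH(X)$ is a direct factor of
$QH(Y)$ after analytic continuation and a change of variables.}

\medskip

Decompositions of this kind are known for toric wall-crossings \cite{Ir2}, for
blow-ups \cite{Ir4} and for standard flips \cite{GYY}. We prove that the general
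statement is false.

\medskip

{\bf Theorem 0.2.} {\em Every birational class of dimension $n\geq 4$ contains
projective manifolds $X<_K Y$ such that $QH(Y)$ has no direct factor of rank
$\rk X$, at any value of the parameters and on any analytic continuation.}

\medskip

{\em Example.} The projective cone over $\PP^1\times\PP^2\subset\PP^5$ has two
small resolutions: a toric Fano manifold $X$ of rank $9$ and a toric manifold
$Z$ of rank $8$. Let $Y$ be the blow-up of $Z$ along a K3 surface which contains
the exceptional line. Then $X<_K Y$. The Frobenius structure of $X$ has $9$
canonical coordinates. The algebra $QH(Y)$ has rank $32$, but it always has an
indecomposable factor of rank at least $24$. Thus it has at most $8$ factors of
rank $1$.

\medskip

There is a version of the conjecture which needs no convergence. It says that
every {\em atom} of $X$, in the sense of \cite{KKPY}, occurs in $Y$ with at least
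the same multiplicity. The examples of Theorem $0.2$ violate this version too,
and they are optimal in the following sense.

\medskip

{\bf Theorem 0.3.} {\em Let $X\leq_K Y$. If $\dim X\leq 3$, then every atom of
$X$ occurs in $Y$ with at least the same multiplicity. If $\dim X=4$, the same
is true for all atoms other than the atom of a point.}

\medskip

The closest earlier work is that of N. Zhang and S. Zhang \cite{ZZ}, who
disproved the analogue of Conjecture $0.1$ for derived categories. The geometric
idea of compensating a flip by a blow-up along a subvariety containing the
flipped locus appears there, for $4$-fold flips, and the above example has their
local model. Their obstruction is a divisibility of the Euler form. It is
integral in nature and says nothing about algebras over $\CC$. Our obstruction
is a gap in the possible ranks of factors, and it is read off Iritani's blow-up
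theorem \cite{Ir4}. Given these two sources the proofs are short. The result
is correspondingly limited, and is not an advance on the scale of \cite{Gi}: it
settles Conjecture $0.1$, but it computes no new invariants, and it does not
concern the conjecture for steps of the minimal model program.

In Section $1$ we define what it means to have no factor of a given rank and
find the gap for blow-ups. In Section $2$ we construct a counter-example out of
any standard flip with isolated centers. In Section $3$ we find such flips in
every birational class, which proves Theorem $0.2$. Section $4$ deals with
atoms and contains the proof of Theorem $0.3$.

\section{Direct factors of quantum cohomology}

All manifolds are connected and projective over $\CC$.

\medskip

{\bf Idempotents.}
A direct factor of a commutative algebra $A$ is an ideal $eA$ with $e^2=e$. We
call $\dim eA$ the rank of $e$. Let ${\mathcal A}_N$ be the affine scheme over
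$\QQ$ of commutative associative multiplications on an $N$-dimensional space
whose first basis vector is the unity. Its coordinates are the structural
constants $c=(c_{\alpha\beta}^{\gamma})$.

\medskip

{\bf Proposition 1.1.} {\em For each $r$ there exist polynomials
$P_1,...,P_m\in\QQ[c]$ with the following property. An $N$-dimensional algebra
over an algebraically closed field of characteristic $0$ has no idempotent of
rank $r$ if and only if $P_1(c)=...=P_m(c)=0$.}

\medskip

{\em Proof.} Idempotents of the universal algebra form a scheme of finite type
over ${\mathcal A}_N$. It is \'etale over ${\mathcal A}_N$ because idempotents
lift uniquely modulo nilpotent ideals. The rank is a locally constant function
on it. Since \'etale maps are open, the algebras which have an idempotent of
rank $r$ form an open subset of ${\mathcal A}_N$. Take for $P_i$ equations of
the complement. $\square$

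\medskip

The structural constants of $QH(Y)$ lie in the reduced ring
$\CC[[\Lambda]][[t]]$. Here $\Lambda$ is the semigroup of degrees of curves in
$Y$, and $t$ is the general point of $H^{ev}(Y)$. We say that $QH(Y)$ {\em has no
factor of rank $r$} if the identities $P_i(c)=0$ hold in this ring.

This formal property excludes a factor of rank $r$ in each of the usual senses.

(1) The identities survive any specialization of the parameters with values in
a field, and hold for the sums of the series wherever the series converge
absolutely.

(2) Let a holomorphic bundle of algebras over a connected complex manifold
coincide with $QH(Y)$ over a non-empty open set. By Proposition $1.1$ the points
where the fiber has no idempotent of rank $r$ form a closed analytic subset. It
contains an open set, so it is the whole manifold. Thus the property is
preserved by analytic continuation.

(3) Conjecture $0.1$ is formulated in \cite{Ir2,Ir3} in a stronger form, as a
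splitting over $\CC[[\hbar]]$ of the connection
$\hbar\,\partial_{\alpha}-\phi_{\alpha}\circ$. At $\hbar=0$ such a splitting is a
decomposition of the algebra into ideals. Hence the connection has no direct
summand of rank $r$ either.

\medskip

{\bf Blow-ups.}
We use the following result of Iritani (\cite{Ir4}, Theorem $1.1$). We need only
its restriction to $\hbar=0$ and to even cohomology, with the odd coordinates set
to zero.

\medskip

{\bf Theorem 1.2} (see \cite{Ir4}). {\em Let $Y$ be the blow-up of $Z$ along a
submanifold $T$ of codimension $c\geq 2$. There exist a ring ${\mathcal R}$
containing the ring generated by the structural constants of $QH(Y)$, and an
isomorphism of ${\mathcal R}$-algebras
\[ QH(Y)\otimes{\mathcal R}\simeq A_Z\times A_1\times ...\times A_{c-1}. \]
Here $A_Z$ is $H^{ev}(Z)\otimes{\mathcal R}$ with the quantum product of $Z$, and
each $A_j$ is $H^{ev}(T)\otimes{\mathcal R}$ with the quantum product of $T$,
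taken at certain ${\mathcal R}$-valued parameters.}\footnote{The ring
${\mathcal R}$ consists of formal series in $t$ and in the Novikov variables of
$Z$, whose coefficients are Laurent series in a root of $q^{-1}$, where $q$
corresponds to a line contracted by $Y\to Z$.}

\medskip

{\bf Proposition 1.3.} {\em Suppose in addition that $K_T\cdot d>\dim T-3$ for
the degree $d$ of every curve in $T$. Then $QH(Y)$ has no factor of rank $r$ for}
\[ \rk Z<r<\rk T. \]

{\em Proof.} For $d\neq 0$ the moduli space of genus $0$ stable maps to $T$ with
$k$ marked points has virtual complex dimension
\[ \dim T-3-K_T\cdot d+k<k. \]
If $k$ even classes have this total complex degree, one of them has degree $0$,
and the invariant vanishes by the string equation. Thus the quantum product on
$H^{ev}(T)$ is the cup-product for all values of the parameters.

Specialize Theorem $1.2$ by any homomorphism from ${\mathcal R}$ to an
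algebraically closed field. Each $A_j$ becomes a local algebra, since $T$ is
connected. The component of an idempotent in $A_j$ is therefore $0$ or $1$. If
all these components are $0$, the idempotent has rank at most $\rk Z$.
Otherwise it has rank at least $\rk T$. So for $\rk Z<r<\rk T$ the polynomials
$P_i$, evaluated on the structural constants, lie in every prime ideal of
${\mathcal R}$. They are thus nilpotent, and hence zero in
$\CC[[\Lambda]][[t]]$. $\square$

\section{Compensating a flip}

{\bf Standard flips.}
Let $a>b\geq 1$ and $n=a+b+1$. By a {\em standard flip of type $(a,b)$ with $N$
centers}, $N\geq 1$, we mean a pair of $n$-dimensional projective manifolds
$X,Z$ such that:

- $X$ contains a disjoint union $P$ of $N$ copies of $\PP^a$ with normal bundles
$\calo(-1)^{b+1}$;

- $Z$ contains a disjoint union $Q$ of $N$ copies of $\PP^b$ with normal bundles
$\calo(-1)^{a+1}$;

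- the blow-ups $\Bl_PX$ and $\Bl_QZ$ are the same manifold $U$ with the same
exceptional divisor $E$.

Omitting pull-backs, we have $K_U=K_X+bE=K_Z+aE$. The blow-up formula for
cohomology gives $\rk U=\rk X+Nb(a+1)=\rk Z+Na(b+1)$. Therefore
\[ (1)\ \ \ K_X=K_Z+(a-b)E,\ \ \ \ \rk X=\rk Z+N(a-b). \]

\medskip

{\bf Proposition 2.1.} {\em Let $T\subset Z$ be a submanifold of codimension
$c=a-b+1$ which contains $Q$, and let $Y=\Bl_TZ$. Then $X<_K Y$.}

\medskip

{\em Proof.} Denote by $F$ the exceptional divisor of $Y\to Z$, so that
$K_Y=K_Z+(a-b)F$. On a manifold $W$ dominating both $U$ and $Y$ the ideals of
$Q$ and $T$ generate $\calo_W(-E)$ and $\calo_W(-F)$ respectively. The inclusion
$I_T\subset I_Q$ implies $F\geq E$. Also $F\neq E$, since $F$ maps onto $T$, $E$
maps onto $Q$, and $\dim T=2b>b$. By $(1)$,
\[ K_Y-K_X=(a-b)(F-E)>0.\ \ \square \]

\medskip

{\bf Choice of the center.}
The inequality $X<_K Y$ holds for every such $T$. We use this freedom to make
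the quantum cohomology of $T$ indecomposable and large.

\medskip

{\bf Theorem 2.2.} {\em For any standard flip $(X,Z)$ there exists a projective
manifold $Y=\Bl_TZ$, with $K_T$ ample, such that $X<_K Y$ and $QH(Y)$ has no
factor of rank $\rk X$.}

\medskip

{\em Proof.} Fix a very ample divisor $A$ on $Z$. Take $l$ so large that
$I_Q(lA)$ is generated by global sections and $K_Z+(cl-2b)A$ is nef. Let $T$ be
the common zero scheme of $c$ general sections of $I_Q(lA)$.

Outside $Q$ the scheme $T$ is smooth of codimension $c$ by Bertini's theorem.
Along $Q$ the differentials of the sections are general members of a space of
sections which generates the twisted conormal bundle $N_Q^*(lA)$, of rank $a+1$.
The locus where $c$ of them are dependent is empty or has codimension
\[ (a+1)-c+1=b+1>\dim Q. \]
Hence it is empty, and $T$ is smooth of codimension $c$ along $Q$ as well. As a
complete intersection of ample divisors of dimension $2b>0$, it is connected.
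Proposition $2.1$ gives $X<_K Y$.

By adjunction $K_T=(K_Z+clA)|_T$. So $K_T$ is ample, and
$K_T\cdot d\geq 2b>\dim T-3$ for every curve. Furthermore, the Euler
characteristic
\[ \chi(T)=\int_Z c({\mathcal T}_Z)\,\frac{(lA)^c}{(1+lA)^c} \]
is a polynomial in $l$ whose leading term is $\binom{n-1}{2b}A^n\,l^n$. The sign
is positive because $\dim T$ is even. For large $l$ we obtain
$\rk T\geq\chi(T)>\rk X$. Together with $(1)$ this gives
$\rk Z<\rk X<\rk T$, and Proposition $1.3$ applies. $\square$

\medskip

{\em Example.} We verify the example from the introduction. Let $(M:z)$ be
homogeneous coordinates on $\PP^6$, where $M$ is a $2\times 3$ matrix, and let
$V$ be the cone of matrices of rank at most $1$. Write
$M=\binom{s_1}{s_2}(u_1,u_2,u_3)$. Remembering the point $(u_1:u_2:u_3)$, or the
point $(s_1:s_2)$, we get the two small resolutions
\[ X=P(\calo\oplus\calo(-1)^2)\to\PP^2,\ \ \ \
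Z=P(\calo\oplus\calo(-1)^3)\to\PP^1. \]
They form a standard flip of type $(2,1)$, with $\rk X=9$ and $\rk Z=8$. Denote by
$h,g,f$ the pull-backs of the hyperplane classes of $\PP^6,\PP^2,\PP^1$. Then
$-K_X=3h+g$ is ample, and $-K_Z=4h-f$. Since $X$ is toric, $QH(X)$ is convergent
and generically semi-simple \cite{Ir1}.

Let $T\subset Z$ be given by the equation $u_3=0$, of class $h-f$, and by a
general cubic form vanishing at the vertex of $V$. Along the line $Q=\{u=0\}$
the cubic has the linear part $z^2\sum_{i,j\leq 2}B_{ij}s_iu_j$ modulo $u_3$, with
$\det B\neq 0$. So $T$ is smooth along $Q$, and it is smooth elsewhere by
Bertini's theorem. We have $K_T=0$ by adjunction. The surface $T$ resolves the
single node of an intersection of a quadric and a cubic in $\PP^4$, so it is a
K3 surface. Since $8<9<24$, Propositions $2.1$ and $1.3$ show that $X<_K Y$ and
that $QH(Y)$ has no factor of rank $9$. In fact it has no factor of any rank from
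$9$ to $23$. As $\rk Y=32$, one of the indecomposable factors has rank at
least $24$.

\medskip

{\em Remarks.} (1) In this example there is no odd cohomology, and the even Betti
numbers are $1,2,3,2,1$ for $X$ and $1,3,24,3,1$ for $Y$. Thus the cohomology of
$Y$ has room for that of $X$ in every degree. The obstruction lies in the quantum
multiplication.

(2) Our argument does not decide whether $X\leq_K Y$ always implies inequalities
between the Betti numbers.

\section{Flips in a given birational class}

Theorem $0.2$ follows from Theorem $2.2$ and the next statement, applied for
instance with $(a,b)=(n-2,1)$.

\medskip

{\bf Proposition 3.1.} {\em Let $W$ be a projective manifold of dimension
$n=a+b+1$, where $a>b\geq 1$. Then there exists a standard flip $(X,Z)$ of type
$(a,b)$ with $X$ and $Z$ birational to $W$.}

\medskip

{\em Proof.} Let $\Sigma$ be the affine cone of $(b+1)\times(a+1)$ matrices of rank
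at most $1$. It is a normal toric variety of dimension $n$, singular only at the
vertex $o$. Its monomials are the lattice points of a strictly convex
$n$-dimensional cone $C$. We first make $\Sigma$ appear as a chart in a blow-up of
$\CC^n$ at the origin.

{\em Step $1$.} The interior of $C$ contains a basis of the lattice. Indeed,
complete a primitive interior vector $m_1$ to a basis, and add a large multiple of
$m_1$ to the other basis vectors. In this basis all non-zero points of the orthant
$\RR^n_{\geq 0}$ are interior points of $C$. Put $e=(1,...,1)$ and
\[ \Pi=(e+C)\cap\RR^n_{\geq 0}. \]
This is a rational polyhedron, stable under adding $\RR^n_{\geq 0}$, whose
complement in the orthant is bounded. It has the vertex $e$ with the tangent cone
$C$. Multiply $\Pi$ by an integer so that its vertices become integral. Its
lattice points then span a monomial ideal in $\CC[x_1,...,x_n]$ which contains a
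power of the maximal ideal. The normalized blow-up of this ideal is the toric
variety of $\Pi$, and the chart corresponding to our vertex is $\Sigma$.

The exponents of $x_1,...,x_n$ are interior to $C$. So each $x_i$ vanishes on every
torus-invariant divisor of $\Sigma$, and these divisors lie over the origin of
$\CC^n$.

{\em Step $2$.} Let $x_1,...,x_n$ now be local parameters at a point of $W$. The
same monomials define an ideal sheaf on $W$ supported at this point. Its
normalized blow-up is projective. Near the exceptional fiber it is isomorphic,
in the analytic topology, to the toric variety of Step $1$. In particular it has
the isolated singular point $o$. Resolve all the other singularities by blow-ups
with centers away from $o$. We get a projective variety $V$, birational to $W$,
smooth outside $o$, and isomorphic to $\Sigma$ near $o$.

{\em Step $3$.} Consider the two invariant divisors of $\Sigma$ on which the first
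row, respectively the first column, of the matrix vanishes. They lie in the
exceptional fiber, so they are germs of algebraic Weil divisors $D'$ and $D''$ on
$V$. Put $X=\Bl_{D'}V$ and $Z=\Bl_{D''}V$. These varieties are projective. Away
from $o$ the divisors are Cartier and nothing changes. Near $o$ the blow-ups are
the closures of the graphs of the maps $\Sigma\dashrightarrow\PP^a$ and
$\Sigma\dashrightarrow\PP^b$ given by the row and by the column. These are the
total spaces of $\calo_{\PP^a}(-1)^{b+1}$ and $\calo_{\PP^b}(-1)^{a+1}$. Blowing
up the zero section in either of them gives $\Bl_oV$. Thus $(X,Z)$ is a standard
flip with one center. $\square$

\section{Atoms and low dimensions}

{\bf Chemical formulas.}
Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY} (see also \cite{CKK}) split the
quantum cohomology of $X$, at a generic Hodge class, by the eigenvalues of
multiplication by the Euler field. Equivalence classes of the pieces are called
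atoms. The {\em chemical formula} $\CF(X)$ is their sum in the free abelian group
generated by all atoms. We use the following properties, established there.

(a) $\CF(\Bl_TW)=\CF(W)+(c-1)\CF(T)$ for a submanifold $T$ of codimension $c$.

(b) The projectivization of a rank $r$ bundle over $T$ has the formula
$r\,\CF(T)$.

(c) If $K_T$ is nef, then $\CF(T)$ is a single atom $[T]$, of dimension
$\dim H^*(T)$. In particular $[T]\neq[pt]$ if $\dim T>0$.

In this language Conjecture $0.1$ says that $\CF(Y)-\CF(X)$ is effective, that
is, has non-negative coefficients. For the manifolds of Theorem $2.2$, (a) and
(b) give $\CF(X)=\CF(Z)+N(a-b)[pt]$ in the same way as $(1)$. Hence
\[ (2)\ \ \ \CF(Y)-\CF(X)=(a-b)\,\big([T]-N\,[pt]\big), \]
which is not effective.

\medskip

{\bf Proposition 4.1.} {\em In each dimension $n\geq 4$ there exist $X<_K Y$
such that $[pt]$ occurs in $X$ with arbitrarily large multiplicity and does not
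occur in $Y$.}

\medskip

{\em Proof.} Let $V\subset\PP^m$, $m=(a+1)(b+1)$, be the projective cone over
$\PP^a\times\PP^b$, and let $(X_0,Z_0)$ be the flip formed by its small
resolutions. With $h$ and $f$ pulled back from $\PP^m$ and $\PP^b$ we have
$K_{Z_0}=(a-b)f-(a+2)h$.

Pull $X_0$ and $Z_0$ back by a finite map $\PP^m\to\PP^m$ given by forms of degree
$k$ and followed by a general projective transformation. The pull-backs $X,Z$
are smooth by Kleiman's transversality theorem and connected by \cite{FH}. The
map is \'etale over the vertex of $V$, so $(X,Z)$ is a standard flip with $N=k^m$
centers. If $h'$ is the hyperplane class of the source $\PP^m$, then
\[ K_Z=(a-b)f+\big((m+1)(k-1)-(a+2)k\big)h'. \]
This class is nef for large $k$. For $Y$ as in Theorem $2.2$ we find
$\CF(X)=[Z]+N(a-b)[pt]$ and $\CF(Y)=[Z]+(a-b)[T]$. $\square$

\medskip

The $4$-folds of \cite{ZZ} are of a similar determinantal kind.

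\medskip

{\bf Proof of Theorem 0.3.}
We count exceptional divisors along a factorization, as in the work of Lin and
Shinder \cite{LS}. The case of curves is trivial.

Let $D$ be a prime divisor on $X$. Its proper transform on a common resolution
$W$ has the coefficient $0$ in $K_W-p^*K_X$. Since $X\leq_K Y$, its coefficient in
$K_W-q^*K_Y$ is at most $0$. But all exceptional divisors of a birational
morphism onto the manifold $Y$ have positive coefficients. Thus every divisor on
$X$ is also a divisor on $Y$. Let $v_1,...,v_s$ be the valuations of the function
field which are divisors on $Y$ and not on $X$.

By the weak factorization theorem \cite{AKMW}, $X$ and $Y$ are connected by a
chain of blow-ups and blow-downs of projective manifolds along connected smooth
centers. Each step creates or destroys one divisor $v$. Along the whole chain the
number of creations of $v$ minus the number of its destructions equals $1$ for
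$v=v_1,...,v_s$ and $0$ for all other $v$.

Suppose that the increment of $\CF$ under a blow-up is an effective element
$\nu(v)$ which depends only on the residue field of the exceptional divisor $v$.
Then
\[ \CF(Y)-\CF(X)=\nu(v_1)+...+\nu(v_s), \]
and this is effective. It remains to check the supposition, exactly for
$n\leq 3$ and modulo $[pt]$ for $n=4$.

For $n=2$ the increment is always $[pt]$.

For $n=3$ the blow-up of a curve $B$ has the increment $\CF(B)$, and its
exceptional divisor is birational to $B\times\PP^1$. The blow-up of a point has
the increment $2[pt]=\CF(\PP^1)$ and a rational exceptional divisor. The function
field of a ruled surface determines its base curve, so the increment depends only
on the residue field.

For $n=4$ we work modulo $[pt]$. Consider the base of the maximal rationally
connected fibration of the exceptional divisor, which is a birational invariant
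of the divisor. There are three cases.

- The base is a point. Then the center is a point, a rational curve or a rational
surface, and the increment is $0$ by (a) and (b).

- The base is a curve $B$ of positive genus. Then the center is $B$, of
codimension $3$, or a surface birational to $B\times\PP^1$, of codimension $2$.
In both cases the increment is $2[B]$.

- The base is a surface which is not ruled. Then the center is birational to it,
and so is obtained from its unique minimal model $S$ by blowing up points. The
increment is $[S]$.

In each case the increment is effective and is determined by the residue field.
$\square$

\medskip

{\em Remark.} Beginning with dimension $5$ other atoms can be lost too. Let
$\Gamma$ be any manifold with $K_{\Gamma}$ nef, and let $X<_K Y$ be the $4$-folds
of the example in Section $2$. Then $X\times\Gamma<_K Y\times\Gamma$, and the
computation leading to $(2)$ gives
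\[ \CF(Y\times\Gamma)-\CF(X\times\Gamma)=[T\times\Gamma]-[\Gamma]. \]
The two atoms on the right have different dimensions. Thus neither bound on the
dimension in Theorem $0.3$ can be improved.

\end{document}
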